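# On the Quantum Capacity of Noncoherent Multimode Bosonic Block-Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines the rate at which qubits can be sent over a lossy optical link whose $n_t$ modes undergo an unknown isotropic mixing and an unknown common transmissivity $\eta$, both constant for $T$ time slots. Let $m=\min\{n_t,T-1\}$. When $\eta$ stochastically dominates $1-\eta$, the quantum and private capacities both equal $\bigl(mT-\tfrac{m(m+1)}2\bigr)\mathsf E\bigl[\log\tfrac{\eta}{1-\eta}\bigr]$ per coherence interval, provided the expectation is finite. If this value is positive and $\eta$ is bounded away from $0$ and $1$, a budget of $E$ photons per interval leaves a gap of exact order $E^{-1/m}(\log E)^{1-1/m}$. For $m=1$, which includes the pure-loss channel without a phase reference, both capacities are obtained at every energy.

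## I. Introduction

Most analyses of quantum communication over optical links assume that the two ends agree on a phase, a polarization basis, and a basis of spatial modes. In a fiber or in free space these references drift, and so does the loss. The signals needed to track them occupy modes and consume photons that could have carried data. This paper quantifies that cost.

For a single mode with known transmissivity $1/2\le\eta<1$ and mean photon number $E$, the quantum and private capacities equal [1]–[3]

$$g(\eta E)-g\bigl((1-\eta)E\bigr)=\log\frac{\eta}{1-\eta}-\mathcal O\!\left(\frac1E\right) \tag{1}$$

where $g(x)=(x+1)\log(x+1)-x\log x$. Culf and Albert [4] recently extended (1) to Haar-random multimode attenuators whose realization is given to the receiver.

Much less is known in the *noncoherent* setting, where neither end is told the realization; see Table I. Without loss, information can be stored in noiseless subsystems [5], [6], and pure dephasing can be solved exactly [7]. Fanizza *et al.* [8] introduced a model with an unknown phase that is constant for $T$ slots. Zhuang [9] found its quantum capacity without loss and gave bounds in the presence of loss and fading. For fixed pure loss and growing energy, his lower bound becomes negative, while his upper bound tends to the capacity with a phase reference. For memoryless dephasing or unobserved fading combined with loss, bounds and positivity criteria appear in [10]–[13].

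**Table I. Results on unassisted quantum communication over bosonic channels**

| Paper | Model | Channel knowledge | Result |
|---|---|---|---|
| [1]–[3] | pure loss | both ends | capacity |
| [4] | multimode fading | receiver | capacity |
| [6] | collective polarization noise, no loss | none | noiseless subsystems |
| [7], [9] | dephasing, no loss | none | capacity |
| [10], [11] | memoryless dephasing with loss | none | bounds |
| [9] | block dephasing with loss and fading | none | bounds |
| This paper | block mode mixing with loss and fading | none | capacity and order of the energy gap |

Two features make the lossy noncoherent channel difficult. It is not Gaussian, and it is not degradable, so its capacity is *a priori* a regularized optimization over inputs entangled across many intervals. For classical block fading, unitary invariance reduces the input to its singular values [14], and the pre-log is $\max_{j\le n_t}j(T-j)$ when there are at least $n_t$ receive antennas [15]. The quantum channel admits a similar reduction, with a partition in place of the singular values, but the answer is different.

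We determine its quantum and private capacities for every number of modes and every coherence interval. The upper bound uses degradable extensions [16]. To construct them, we split the Young diagram of the input into rectangles and send each rectangle over separate modes. The resulting coherent information is a difference of two relative entropies of asymmetry [17], which we bound one time slot at a time. A second extension, a finite-dimensional counterpart of the thermal-attenuator extension in [18], gives the order of the finite-energy gap.

Section II defines the channel. Section III states the results, Section IV proves them, and Section V concludes. The lemmas are proved in the appendices.

### Notation

Logarithms are natural. We write $H$ for entropy, $H_b$ for the binary entropy function, and $I_c(\rho,\Psi)=H(\Psi(\rho))-H(\Psi^c(\rho))$ for coherent information, where $\Psi^c$ is a complementary channel. A unit vector and its projector are denoted by the same symbol.

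A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ has size $|\lambda|=\sum_i\lambda_i$, and its nonzero parts are its *rows*. With $e_i$ the standard unit vectors, $\alpha_j=e_j-e_{j+1}$ and $\omega_j=e_1+\dots+e_j$. The irreducible representation of $U(M)$ with highest weight $\lambda$ is $V^M_\lambda$. It has dimension $d^M_\lambda$ and unit highest-weight vector $v^M_\lambda$. The corresponding representation of the symmetric group is $[\lambda]$, of dimension $f_\lambda$.

## II. System Model

A coherence interval consists of $T\ge2$ slots. Let $\mathcal F_M$ be the Fock space of $M$ modes in each of the $T$ slots. The pure-loss channel $\mathcal L_t$ mixes every mode with vacuum on a beam splitter of transmissivity $t$.

The transmitter has $n_t$ modes and the receiver has $n_r\ge n_t$ modes. One coherence interval is the channel from $\mathcal F_{n_t}$ to $\mathcal F_{n_r}$ given by

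$$\mathcal N(\rho)=\mathsf E\bigl[\Gamma(\mathbf U)\,\mathcal L_\eta(\rho)\,\Gamma(\mathbf U)^\dagger\bigr]. \tag{2}$$

Here $\mathbf U$ is a Haar-distributed $n_r\times n_t$ isometry, $\Gamma(\mathbf U)$ applies it to the modes of every slot, and $\eta\in[0,1]$ is independent of $\mathbf U$. Thus a coherent state with $n_t\times T$ amplitude matrix $\mathsf X$ is mapped to one with amplitude matrix $\sqrt\eta\,\mathbf U\mathsf X$. The pair $(\eta,\mathbf U)$ is drawn independently in each interval and is revealed to neither end.

We assume throughout that

$$w(t)\triangleq\Pr[\eta>t]-\Pr[1-\eta>t]\ge0\ \text{ for all }t,\qquad \mathsf E\Bigl[\log\frac1{1-\eta}\Bigr]<\infty. \tag{3}$$

The first condition holds, for example, whenever $\eta\ge1/2$ almost surely.

A code of size $S$ and error $\varepsilon$ spans $L$ intervals. Its average input state must have mean photon number at most $LE$.

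1. A *quantum code* encodes half of a maximally entangled state of rank $S$, and its decoder restores that state with fidelity at least $1-\varepsilon$.
2. A *private code* conveys a uniform message $W\in\{1,\dots,S\}$ with error probability at most $\varepsilon$. It also satisfies $\frac12\|\rho_{WZ^L}-\rho_W\otimes\rho_{Z^L}\|_1\le\varepsilon$, where $Z^L$ is the output of $(\mathcal N^c)^{\otimes L}$.

The capacities $Q(E)$ and $P(E)$ are the suprema of the rates $(\log S)/L$ attainable as $L\to\infty$ with $\varepsilon\to0$. The case $E=\infty$ means that there is no energy constraint. Measuring the reference system turns a quantum code into a private code with the same average input [19], so $Q(E)\le P(E)$.

## III. Main Results

### A. Capacity and Its High-Energy Behavior

Define

$$m\triangleq\min\{n_t,T-1\},\qquad c\triangleq\sum_{i=1}^m(T-i)=\sum_{j=1}^{T-1}\min\{j,m\},\qquad r\triangleq\mathsf E\Bigl[\log\frac{\eta}{1-\eta}\Bigr]. \tag{4}$$

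**Theorem 1.** *Under (3),*

$$Q(\infty)=P(\infty)=\lim_{E\to\infty}Q(E)=c\,r=\Bigl(mT-\frac{m(m+1)}2\Bigr)\,\mathsf E\Bigl[\log\frac{\eta}{1-\eta}\Bigr]. \tag{5}$$

For the next result, let $K$ be binomial with parameters $(n,\eta)$ given $\eta$, and put

$$q_s(n)\triangleq\mathsf E\left[\log\binom{K+s}{s}-\log\binom{n-K+s}{s}\right]. \tag{6}$$

**Theorem 2.** *If $n_t=1$ or $T=2$, then for every $E\ge0$,*

$$Q(E)=P(E)=\sup\Bigl\{\sum_{n\ge0}p_n\,q_{T-1}(n):\ \sum_{n\geq0} np_n\le E\Bigr\} \tag{7}$$

*where the supremum is over probability distributions $(p_n)$.*

**Theorem 3.** *Suppose in addition to (3) that $\mathsf E[\eta]>1/2$ and that $\delta\le\eta\le1-\delta$ almost surely for some $\delta>0$. Then there are positive constants $C_1,C_2$, independent of $E$, such that for all sufficiently large $E$,*

$$cr-C_2\,\gamma(E)\le Q(E)\le P(E)\le cr-C_1\,\gamma(E),\qquad \gamma(E)\triangleq E^{-1/m}(\log E)^{1-1/m}. \tag{8}$$

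*Proofs:* See Section IV. ∎

A fixed $\eta\le1/2$ is obtained from $\eta=1/2$ by further attenuation, so its capacities vanish. Hence the unconstrained capacities equal $c\max\{0,\log\frac{\eta}{1-\eta}\}$ for every fixed $\eta<1$.

These formulas hold although $\mathcal N$ is not degradable. Indeed, the environment learns the input photon number and the receiver does not, so a mixture of the vacuum and a one-photon state has negative coherent information.

### B. Examples

For $n_t=n_r=1$, (2) is the zero-temperature model of [8], [9]. Theorem 2 closes the gap between the quantum-capacity bounds of [9] for this model, for every fading law satisfying (3). At unlimited energy, the missing phase reference costs exactly one slot per interval.

Next, let one transmit mode enter a Haar-random interferometer with $n_r+n_e$ outputs, where $n_r\ge n_e\ge1$ outputs are collected. This is the single-input model of [4], now without channel knowledge. Here $\eta$ has a $\mathrm{Beta}(n_r,n_e)$ law, which satisfies (3), and the capacity is $(T-1)\sum_{k=n_e}^{n_r-1}1/k$.

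For a fiber with unknown phase and polarization ($n_t=2$) and $T\ge3$, the capacity is $(2T-3)r$. The finite-energy gap is of order $\sqrt{(\log E)/E}$, compared with $1/E$ in (1).

### C. Engineering Wisdom: Splitting Photons Among the Transmit Modes

Equal singular values attain the optimal pre-log of the classical channel [15]. Their quantum counterpart is a rectangular partition with $j$ rows. Section IV-C shows that such inputs achieve at most $j(T-j)r$, which is strictly less than $cr$ when $m\ge2$ and $r>0$. For $n_t=4$ and $T=8$, they achieve at most $16r$, whereas the capacity is $22r$. Moreover, additional transmit modes help up to $n_t=T-1$, while the classical pre-log stops growing at $\lfloor T/2\rfloor$.

Our inputs use photon numbers $\lambda_1\gg\lambda_2\gg\dots\gg\lambda_m\gg1$. The following picture, which is not used in the proof, explains why. Suppose slot $j$ carries a pilot in mode $j$ that is much weaker than all earlier pilots. The receiver has then already located the images of modes $1,\dots,j-1$, so these modes can carry data in slot $j$. This triangular arrangement leaves $c$ data modes. Its need for $m$ separate energy scales accounts for the exponent $1/m$ in (8).

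## IV. Proof of Theorems 1–3

Section IV-A decomposes $\mathcal N$ into finite-dimensional channels. Section IV-B derives lower bounds on $Q(E)$, and Section IV-C derives matching upper bounds on $P(E)$.

### A. Reduction to Finite-Dimensional Channels

We use the following standard facts [20]. Under $U(M)\times U(T)$,

$$\mathcal F_M=\bigoplus_\lambda V^M_\lambda\otimes V^T_\lambda \tag{9}$$

where $\lambda$ has at most $\min\{M,T\}$ rows. We call $\lambda$ the *label* and denote the projector onto its summand by $\Pi_\lambda$. This summand has $|\lambda|$ photons. Weights of its first factor count photons per mode, and weights of its second factor count photons per slot.

The dimension formulas of Weyl and Frobenius can be written as

$$d^T_\lambda=u(\lambda)\,b_T(\lambda),\qquad f_\lambda=u(\lambda)\frac{|\lambda|!}{\prod_i\lambda_i!} \tag{10}$$

where

$$u(\lambda)\triangleq\prod_{i<j}\Bigl(1-\frac{\lambda_j}{\lambda_i+j-i}\Bigr),\qquad b_T(\lambda)\triangleq\prod_{i\le T}\binom{\lambda_i+T-i}{T-i}.$$

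The Littlewood–Richardson coefficient $N^\lambda_{\mu\nu}$ is the multiplicity of $V^M_\lambda$ in $V^M_\mu\otimes V^M_\nu$. It is also the multiplicity of $[\mu]\otimes[\nu]$ in the restriction of $[\lambda]$, and it vanishes unless $\mu_i,\nu_i\le\lambda_i$ for all $i$.

For a function $F$ on $[0,1]$, let $\Delta[F]\triangleq\mathsf E[F(\eta)-F(1-\eta)]$. If $F$ is continuously differentiable, then

$$\Delta[F]=\int_0^1w(t)F'(t)\,dt,\qquad\text{and similarly}\qquad r=\int_0^1\frac{w(t)}t\,dt. \tag{11}$$

Since $w\ge0$, a bound $tF'(t)\le\beta$ implies $\Delta[F]\le\beta r$.

If $K_t$ is binomial with parameters $(n,t)$, direct differentiation gives

$$t\frac{d}{dt}\mathsf E[\phi(K_t)]=\mathsf E\bigl[K_t\bigl(\phi(K_t)-\phi(K_t-1)\bigr)\bigr]. \tag{12}$$

Take $\phi(k)=\log\binom{k+s}s$ with $s\ge1$. Then $k(\phi(k)-\phi(k-1))=k\log(1+s/k)$ lies between $\max\{0,s-s^2/(k+1)\}$ and $s$. Since $\mathsf E[1/(K_t+1)]\le1/(t(n+1))$, we obtain

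$$\int_0^1\frac{w(t)}t\max\Bigl\{0,\;s-\frac{s^2}{t(n+1)}\Bigr\}dt\le q_s(n)\le sr. \tag{13}$$

**Lemma 1.** *Let $\sigma$ and $\rho$ be states on $V^M_\lambda$ and $V^T_\lambda$. The channel*

$$\Phi_{\lambda,t}(\rho)\triangleq\bigoplus_\mu\operatorname{tr}_{V^M_\mu}\bigl[\Pi_\mu\,\mathcal L_t(\sigma\otimes\rho)\,\Pi_\mu\bigr] \tag{14}$$

*depends neither on $M$ nor on $\sigma$. The labels $\mu$ and $\nu$ of the transmitted and the lost photons have the law*

$$\Pr[\mu,\nu]=\binom{|\lambda|}{|\mu|}t^{|\mu|}(1-t)^{|\nu|}\,N^\lambda_{\mu\nu}\frac{f_\mu f_\nu}{f_\lambda}. \tag{15}$$

*Proof:* See Appendix A. ∎

Put $\Phi_\lambda\triangleq\mathsf E[\Phi_{\lambda,\eta}]$. The law of $\mathbf U$ is unitarily invariant on both sides, and mode mixing commutes with $\mathcal L_t$. Applying Schur's lemma at the input and at the output shows that $\mathcal N$ equals

$$\rho\mapsto\sum_\lambda\Phi_\lambda\Bigl(\operatorname{tr}_{V^{n_t}_\lambda}[\Pi_\lambda\rho\,\Pi_\lambda]\Bigr) \tag{16}$$

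followed by appending a maximally mixed state on $V^{n_r}_\mu$. In particular, $\mathcal N$ realizes $\Phi_\lambda$ with exactly $|\lambda|$ photons.

**Lemma 2.** *Let $\lambda$ have $h$ rows, and take $M=h$ and $\sigma=v^h_\lambda$ in Lemma 1. Let $k_i$ be the number of transmitted photons in mode $i$, and let $\mathbf l=\lambda-\mathbf k$. Then the $k_i$ are independent binomials with parameters $(\lambda_i,t)$.*

*On the event $G=\{\mu+\nu=\lambda\}$, we have $(\mu,\nu)=(\mathbf k,\mathbf l)$, and $V^h_\mu\otimes V^h_\nu$ is in the pure state $v^h_\mu\otimes v^h_\nu$. If $\mathbf k$ and $\mathbf l$ are partitions, then*

$$\Pr[G\mid\mathbf k]=\frac{u(\mathbf k)u(\mathbf l)}{u(\lambda)}. \tag{17}$$

*If $\mathbf k+\alpha_j$ is a partition as well, then*

$$\Pr[\mu=\mathbf k+\alpha_j,\ \nu=\mathbf l\mid\mathbf k]=\frac{k_{j+1}}{k_j+1}\cdot\frac{l_j-l_{j+1}}{\lambda_j-\lambda_{j+1}+2}\cdot\frac{u(\mathbf k+\alpha_j)u(\mathbf l)}{u(\lambda)}. \tag{18}$$

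*The same formula holds with $(\mu,\mathbf k)$ and $(\nu,\mathbf l)$ interchanged.*

*Proof:* See Appendix B. ∎

### B. Lower Bound on $Q(E)$

Let $I_\lambda$ be the coherent information of $\Phi_\lambda$ at the maximally mixed input. By the quantum coding theorem [19], $I_\lambda$ is an achievable rate for $\Phi_\lambda$. Therefore $Q(|\lambda|)\ge I_\lambda$.

**Lemma 3.** *Let $\lambda$ have $m$ rows, and suppose that $\epsilon\triangleq\sum_{i<j}\lambda_j/(\lambda_i+1)\le1/4$. Then*

$$I_\lambda\ge\sum_{i=1}^mq_{T-i}(\lambda_i)-6c\,\epsilon\log(\lambda_1+1)-H_b(2\epsilon)-2\epsilon. \tag{19}$$

*Proof:* See Appendix C. ∎

If $m=1$, then $\epsilon=0$ and $I_{(n)}\ge q_{T-1}(n)$. Time sharing achieves the sum in (7) for every finitely supported $(p_n)$. Moving the tail of a general distribution to $n=0$ then gives the lower bound in Theorem 2.

For general $m$ and large $E$, choose

$$\theta=(E\log E)^{-1/m},\qquad\lambda_i=\bigl\lfloor\tfrac12E\,\theta^{i-1}\bigr\rfloor,\quad i=1,\dots,m.$$

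Then $|\lambda|\le E$, $\epsilon\le m^2\theta$, and $\lambda_m+1\ge1/(2\gamma(E))$. Since $\theta\log E=\gamma(E)$, the last three terms of (19) are $\mathcal O(\gamma(E))$.

By (13) and monotone convergence, $q_{T-i}(\lambda_i)\to(T-i)r$. This gives the lower bound in Theorem 1. Under the hypotheses of Theorem 3, $w(t)=0$ for $t<\delta$, so (13) gives $q_{T-i}(\lambda_i)\ge(T-i)r-\mathcal O(\gamma(E))$. This is the lower bound in (8).

### C. Upper Bound on $P(E)$

Let $\mathcal G_j$ denote averaging over the group $U(j)$ acting on the first $j$ slots, with $\mathcal G_0$ the identity. Call a unit vector $\psi$ a *representative* of $\lambda$ if it is a $U(T)$-highest-weight vector of weight $\lambda$ in some $\mathcal F_M$. By (9), this means that $\psi=v\otimes v^T_\lambda$ for some $v\in V^M_\lambda$. We allow $M>n_t$. Define

$$A_\psi(t)\triangleq H\bigl(\mathcal G_T\mathcal L_t(\psi)\bigr)-H\bigl(\mathcal L_t(\psi)\bigr)=\sum_{j=0}^{T-1}F_{\psi,j}(t) \tag{20}$$

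where $F_{\psi,j}(t)\triangleq H(\mathcal G_{j+1}\mathcal L_t(\psi))-H(\mathcal G_j\mathcal L_t(\psi))$.

**Lemma 4.** *Choose a representative $\psi$ for each input label $\lambda$, and put $J(\lambda)=\Delta[A_\psi]$. Then*

$$P(E)\le\sup\bigl\{\mathsf E[J(\Lambda)]:\ \mathsf E|\Lambda|\le E\bigr\} \tag{21}$$

*where the supremum is over random input labels $\Lambda$.*

*Proof:* See Appendix D. ∎

**Lemma 5.** *Let $1\le\ell\le j<T$, and let $\psi$ represent a partition $\kappa$ with at most $\ell$ rows. Let $\mu$ be the label of $\mathcal L_t(\psi)$. Then*

$$F_{\psi,j}(t)=\mathsf E\left[\log\frac{d^{j+1}_\mu}{d^j_\mu}\right],\qquad tF_{\psi,j}'(t)\le\ell-\frac1{2(\kappa_\ell+1)}. \tag{22}$$

*Proof:* See Appendix E. ∎

For a partition $\kappa$ with $h$ rows, let $\psi_\kappa\triangleq v^h_\kappa\otimes v^T_\kappa\in\mathcal F_h$. We use two properties of these vectors.

- A tensor product of representatives, placed on disjoint sets of modes, represents the sum of their partitions.
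- The group $U(h)$ on the first $h$ slots acts on $\psi_{a\omega_h}$ through the character $\det^a$. Hence $\mathcal L_t(\psi_{a\omega_h})$ is invariant under $U(j)$ for all $j\le h$.

#### 1) Splitting into rectangles

Let $a_i=\lambda_i-\lambda_{i+1}$, so that $\lambda=\sum_ia_i\omega_i$. Choose

$$\psi=\bigotimes_i\psi_{a_i\omega_i}$$

and consider $F_{\psi,j}$. The output factors with $i>j$ are invariant under $U(j+1)$, so their entropies cancel. In particular, $F_{\psi,0}=0$.

The remaining factors represent $\lambda^{(j)}\triangleq\sum_{i\le j}a_i\omega_i$. This partition has at most $\min\{j,m\}$ rows, and its $j$th part is $a_j$. Lemma 5 with $\ell=\min\{j,m\}$, together with (4) and (11), gives

$$J(\lambda)\le r\left(c-\sum_{j=1}^m\frac1{2(a_j+1)}\right)\le cr. \tag{23}$$

By Lemma 4, $P(\infty)\le cr$. This proves Theorem 1.

If $m=1$, then $\lambda^{(j)}=(a_1)$ for all $1\le j<T$. The identities in (22) telescope to $A_\psi(t)=\mathsf E\log\binom{K_t+T-1}{T-1}$, where $K_t$ is binomial with parameters $(a_1,t)$. Thus $J(\lambda)=q_{T-1}(a_1)$. Since $a_1\le|\lambda|$, Lemma 4 completes the proof of Theorem 2.

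#### 2) The penalty for comparable rows

The bound (23) penalizes small differences between rows. Theorem 3 also requires a penalty when consecutive rows have comparable lengths.

**Lemma 6.** *Assume the hypotheses of Theorem 3, and fix $2\le h\le T$ and $C>0$. Let $\kappa$ have $h$ rows, put $\epsilon=\sum_{j<h}\kappa_{j+1}/\kappa_j$, and suppose that $\log(\kappa_1+1)\le C\log(1/\epsilon)$. Then, uniformly in $\kappa$ as $\epsilon\to0$,*

$$\Delta\Bigl[\sum_{j=0}^{h-1}F_{\psi_\kappa,j}\Bigr]\le\binom h2r-\bigl(2\mathsf E[\eta]-1-o(1)\bigr)\,\epsilon\log\frac1\epsilon. \tag{24}$$

*Proof:* See Appendix F. ∎

#### 3) Combining the two bounds

Under the hypotheses of Theorem 3, $r\ge\int_0^1w(t)\,dt=2\mathsf E[\eta]-1>0$. We claim that there is a constant $C_0>0$ such that, for all large real $n$, every input label with $|\lambda|\le n$ has a representative satisfying

$$J(\lambda)\le cr-C_0\,\gamma(n). \tag{25}$$

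Write $\gamma=\gamma(n)$ and $\theta=(n\log n)^{-1/m}$. Then $\gamma=\theta\log n$ and $1/\gamma=n\theta^{m-1}$. If $a_j\le1/\gamma$ for some $j\le m$, then (23) gives $J(\lambda)\le cr-r\gamma/4$. For $m=1$, this case always applies.

Otherwise, $a_j>1/\gamma$ for all $j\le m$. In particular, $a_m>\theta^{m-1}a_1$, so there is a smallest $h\in\{2,\dots,m\}$ with $a_h>\theta a_{h-1}$. Put

$$a'=\lceil\theta a_{h-1}\rceil\le a_h,\qquad\kappa=\sum_{i<h}a_i\omega_i+a'\omega_h.$$

The last row ratio of $\kappa$ satisfies $\theta/2\le\kappa_h/\kappa_{h-1}\le\theta+\gamma$. By the minimality of $h$, each earlier ratio is at most $h\theta$. For large $n$, the parameter in Lemma 6 therefore satisfies

$$\frac\theta2\le\epsilon\le2\gamma,\qquad\log\frac1\epsilon\ge\frac{\log n}{2m}.$$

Hence Lemma 6 applies with $C=3m$, and $\epsilon\log(1/\epsilon)\ge\gamma/(4m)$.

Now represent $\lambda$ by

$$\psi=\psi_\kappa\otimes\psi_{(a_h-a')\omega_h}\otimes\bigotimes_{i>h}\psi_{a_i\omega_i}.$$

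For $j<h$, all rectangular factors cancel, so $F_{\psi,j}=F_{\psi_\kappa,j}$. For $j\ge h$, the argument leading to (23) gives $\Delta[F_{\psi,j}]\le r\min\{j,m\}$. Since $\binom h2+\sum_{j=h}^{T-1}\min\{j,m\}=c$, inequality (24) proves (25).

Finally, use these representatives for $|\lambda|\le2E$ and the rectangular ones for all other labels. If $\mathsf E|\Lambda|\le E$, Markov's inequality gives $\Pr[|\Lambda|\le2E]\ge1/2$. Lemma 4 yields

$$P(E)\le cr-\tfrac12C_0\,\gamma(2E).$$

Since $\gamma(2E)\ge\gamma(E)/2$, Theorem 3 follows. ∎

## V. Conclusion

For the channel (2) under condition (3), a coherence interval carries exactly as much quantum or private information as $mT-m(m+1)/2$ modes of rate $r$ each. With a finite photon budget, this limit is approached at the rate $E^{-1/m}(\log E)^{1-1/m}$ under the hypotheses of Theorem 3. Each additional transmit mode, up to $T-1$, thus raises the capacity but slows the convergence to it.

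The constants in (8) are not shown to coincide. The proof also requires a vacuum environment and a transmissivity common to all modes. Thermal noise and mode-dependent loss remain open.

## Appendix A: Proof of Lemma 1

The $n$-photon subspace of $\mathcal F_M$ is $\mathrm{Sym}^n(\mathbb C^M\otimes\mathbb C^T)$. Each photon thus has a mode register and a slot register. Schur–Weyl duality, applied to both sets of registers, identifies this subspace with

$$\bigoplus_{|\lambda|=n}V^M_\lambda\otimes V^T_\lambda\otimes\mathbb C\,\Omega_\lambda$$

where $\Omega_\lambda$ is the permutation-invariant, maximally entangled vector in $[\lambda]\otimes[\lambda]$. Consequently, the marginal of any $n$-photon state $\tau$ on the slot registers is

$$\bigoplus_\lambda\operatorname{tr}_{V^M_\lambda}[\Pi_\lambda\tau\Pi_\lambda]\otimes\frac{I_{[\lambda]}}{f_\lambda}. \tag{26}$$

For $\tau=\sigma\otimes\rho$, this equals $\rho\otimes I_{[\lambda]}/f_\lambda$.

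On the $n$-photon subspace, the beam splitter is the isometry

$$\sum_{k=0}^n\sqrt{\binom nkt^k(1-t)^{n-k}}\;\iota_k \tag{27}$$

where $\iota_k:\mathrm{Sym}^n\to\mathrm{Sym}^k\otimes\mathrm{Sym}^{n-k}$ is the inclusion. Given $k$, the slot marginal of the transmitted photons is a partial trace of $\rho\otimes I_{[\lambda]}/f_\lambda$, which involves neither $M$ nor $\sigma$. By (26) for $k$ photons, this marginal determines the blocks of (14).

The labels $(\mu,\nu)$ are measured by the isotypic projectors for permutations of the first $k$ and the last $n-k$ slot registers. Their product acts on $[\lambda]$ with rank $N^\lambda_{\mu\nu}f_\mu f_\nu$. This gives (15). ∎

## Appendix B: Proof of Lemma 2

Mode $i$ initially holds exactly $\lambda_i$ photons, which gives the law of $\mathbf k$.

The beam splitter intertwines the action of $U(h)$ on the input modes with its joint action on both outputs. Hence the component with labels $(\mu,\nu)$ lies in $\mathcal K_{\mu\nu}\otimes V^T_\mu\otimes V^T_\nu$. Here $\mathcal K_{\mu\nu}\subset V^h_\mu\otimes V^h_\nu$ is the space of highest-weight vectors of weight $\lambda$, and it has dimension $N^\lambda_{\mu\nu}$. The vector $\mathbf k$ is the weight measured on $V^h_\mu$. By (10) and (15),

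$$\Pr[\mu,\nu]=N^\lambda_{\mu\nu}\,t^{|\mu|}(1-t)^{|\nu|}\,\frac{u(\mu)u(\nu)}{u(\lambda)}\prod_i\frac{\lambda_i!}{\mu_i!\,\nu_i!}. \tag{28}$$

If $\mu+\nu=\lambda$, then $\mathcal K_{\mu\nu}$ is spanned by $v^h_\mu\otimes v^h_\nu$, so $\mathbf k=\mu$. Dividing (28) by $\Pr[\mathbf k]$ gives (17).

Now let $\mu=\mathbf k+\alpha_j$ and $\nu=\mathbf l$. Write $g_\mu=\mu_j-\mu_{j+1}$ and $g_\nu=\nu_j-\nu_{j+1}$. Let $Y_j$ be the lowering operator for $\alpha_j$, so that $\|Y_jv^h_\mu\|^2=g_\mu$. The space $\mathcal K_{\mu\nu}$ is spanned by

$$g_\nu\,(Y_jv^h_\mu)\otimes v^h_\nu-g_\mu\,v^h_\mu\otimes(Y_jv^h_\nu).$$

If $g_\nu=0$, this vector vanishes, and so do both sides of (18). Otherwise $N^\lambda_{\mu\nu}=1$, and the weight $\mu-\alpha_j=\mathbf k$ is observed with conditional probability

$$\frac{g_\nu}{g_\mu+g_\nu}=\frac{l_j-l_{j+1}}{\lambda_j-\lambda_{j+1}+2}.$$

Multiplying by (28) and dividing by $\Pr[\mathbf k]$ gives (18). ∎

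## Appendix C: Proof of Lemma 3

By Lemma 1, we may realize $\Phi_\lambda$ as in Lemma 2 with $h=m$. Expectations in this appendix include the average over $\eta$.

Put $x(\mathbf k)=\sum_{i<j}k_j/(k_i+1)$. If $x(\mathbf k)<1$, then $\mathbf k$ is a partition. Every partition satisfies $1-x(\mathbf k)\le u(\mathbf k)\le1$. Hence (17) gives

$$\Pr[G\mid\mathbf k]\ge1-x(\mathbf k)-x(\mathbf l)$$

for every $\mathbf k$. Given $\eta$, the $k_i$ are independent, so $\mathsf E[k_j/(k_i+1)]\le\lambda_j/(\lambda_i+1)$. Therefore $\mathsf E[x(\mathbf k)]\le\epsilon$, and likewise $\mathsf E[x(\mathbf l)]\le\epsilon$. It follows that $p\triangleq\Pr[G^c]\le2\epsilon$.

Let $R$ be maximally entangled with the input $V^T_\lambda$, and let $B$ denote the output factor $V^T_\mu$. Then

$$I_\lambda=H(B|\mu)-H(RB|\mu).$$

By $U(T)$-invariance, $H(B|\mu)=\mathsf E[\log d^T_\mu]$.

Put $D=(\lambda_1+1)^c$, which bounds $d^T_\lambda$, $d^T_\mu$, and $b_T(\mathbf k)$. Given $(\mu,\nu)$, the joint state of $R$ and both outputs is pure and does not depend on $\eta$. On $G$, Lemma 2 shows that $RB$ is purified by $V^T_\nu$ alone, so its entropy is at most $\log d^T_\nu$. On $G^c$, its entropy is at most $2\log D$. Thus

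$$H(RB|\mu)\le\mathsf E[\mathbb 1_G\log d^T_\nu]+2p\log D+H_b(p).$$

Using (10) and $u(\mathbf l)\le1$, we obtain

$$I_\lambda\ge\mathsf E\left[\log\frac{b_T(\mathbf k)}{b_T(\mathbf l)}\right]-\mathsf E\left[\mathbb 1_G\log\frac1{u(\mathbf k)}\right]-3p\log D-H_b(p).$$

The first expectation equals $\sum_iq_{T-i}(\lambda_i)$. By (17) and the inequality $u\log(1/u)\le1-u$, the second is at most $\mathsf E[x(\mathbf k)]/u(\lambda)\le\epsilon/(1-\epsilon)\le2\epsilon$. This proves (19). ∎

## Appendix D: Proof of Lemma 4

We use the following facts about finite-dimensional degradable channels $\Psi_1,\dots,\Psi_L$ [21], [22], [23, Ch. 13]. Each $I_c(\rho,\Psi_\ell)$ is concave in $\rho$. Moreover, every ensemble of inputs to $\Psi_1\otimes\dots\otimes\Psi_L$, indexed by $W$, satisfies

$$I(W;\text{output})-I(W;\text{environment})\le\sum_\ell\max_\rho I_c(\rho,\Psi_\ell). \tag{29}$$

*The extension.* Let $\psi=v\otimes v^T_\lambda$ and $n=|\lambda|$, and define

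$$\tilde\Phi_\lambda(\rho)\triangleq\mathsf E[\mathcal L_\eta(v\otimes\rho)].$$

By Lemma 1, $\Phi_\lambda$ is obtained by processing the output of $\tilde\Phi_\lambda$.

Let $K$ be as in (6). By (27), $\sum_k\sqrt{\Pr[K=k]}\,\iota_k$ is a dilation of $\tilde\Phi_\lambda$. The channel therefore keeps $K$ of the $n$ photons, and its complement keeps $n-K$ of them.

By (3), $K$ stochastically dominates $n-K$. So there is a coupling $K'\le K$ in which $K'$ has the law of $n-K$. The receiver can measure $K$, sample $K'$, and discard $K-K'$ photons. This reproduces the complementary channel, so $\tilde\Phi_\lambda$ is degradable.

*Its coherent information.* The channel $\tilde\Phi_\lambda$ is $U(T)$-covariant, and its input space is irreducible. By concavity, the maximally mixed input maximizes its coherent information.

Let $\chi(k)$ and $\chi_0(k)$ be the entropies of the $k$-photon marginals of $\mathcal G_T(\psi)=v\otimes I/d^T_\lambda$ and of $\psi$, respectively. Then

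$$\max_\rho I_c(\rho,\tilde\Phi_\lambda)=\mathsf E[\chi(K)-\chi(n-K)],\qquad A_\psi(t)=\mathsf E[\chi(K_t)-\chi_0(K_t)].$$

Since $\psi$ is pure, $\chi_0(k)=\chi_0(n-k)$. Hence the maximum equals $\Delta[A_\psi]=J(\lambda)$.

*The converse.* Consider a private code with output $B^L$. Fano's inequality and the continuity bound for conditional entropy [24] give

$$(1-3\varepsilon)\log S\le I(W;B^L)-I(W;Z^L)+3\log2.$$

All mutual informations here are finite because $W$ is finite.

By (16), $\mathcal N^{\otimes L}$ can be implemented in three steps: measure the labels $\Lambda^L$ and discard the factors $V^{n_t}_{\Lambda_\ell}$; apply $\bigotimes_\ell\tilde\Phi_{\Lambda_\ell}$; and process the result. Let $\tilde B^L$ and $\tilde Z^L$ be the output and environment of the second step.

Then $B^L$ is obtained from $(\Lambda^L,\tilde B^L)$. The environment of this implementation contains $(\Lambda^L,\tilde Z^L)$, and all dilations of a channel are equivalent. By data processing and (29),

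$$I(W;B^L)-I(W;Z^L)\le I(W;\tilde B^L|\Lambda^L)-I(W;\tilde Z^L|\Lambda^L)\le\sum_{\ell=1}^L\mathsf E[J(\Lambda_\ell)].$$

The energy constraint is $\sum_\ell\mathsf E|\Lambda_\ell|\le LE$. Taking $\Lambda$ to be the label of a uniformly chosen interval gives (21). ∎

## Appendix E: Proof of Lemma 5

The vector $\psi$ has $\kappa_s$ photons in slot $s$. Hence $\mathcal L_t(\psi)$ occupies only the first $j$ slots and is supported on $\bigoplus_\mu V^M_\mu\otimes V^j_\mu$. By Schur's lemma, for $j'\in\{j,j+1\}$,

$$\mathcal G_{j'}\mathcal L_t(\psi)=\bigoplus_\mu\Pr[\mu]\;\sigma_\mu\otimes\frac{I}{d^{j'}_\mu}$$

with the same states $\sigma_\mu$ on $V^M_\mu$ in both cases. Subtracting the two entropies proves the identity in (22).

By Weyl's formula,

$$\phi(\mu)\triangleq\log\frac{d^{j+1}_\mu}{d^j_\mu}=\sum_{i\le j}\log\frac{\mu_i+j+1-i}{j+1-i}.$$

By (26) and the branching rule for the symmetric group, discarding one photon changes $\mu$ into $\mu-e_i$ with probability $f_{\mu-e_i}/f_\mu$. Thus (12) gives

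$$tF'_{\psi,j}(t)=\mathsf E\left[\sum_{i=1}^\ell\frac{|\mu|f_{\mu-e_i}}{f_\mu}\bigl(\phi(\mu)-\phi(\mu-e_i)\bigr)\right] \tag{30}$$

where a term is zero if $\mu-e_i$ is not a partition.

Put $x_i=\mu_i+\ell-i$ for $i\le\ell$. These are strictly decreasing nonnegative integers. The formula $f_\mu=|\mu|!\prod_{i<i'}(x_i-x_{i'})/\prod_ix_i!$ gives

$$\frac{|\mu|f_{\mu-e_i}}{f_\mu}=x_iy_i,\qquad y_i\triangleq\prod_{i'\ne i}\Bigl(1-\frac1{x_i-x_{i'}}\Bigr).$$

Every $y_i$ is nonnegative, and $y_\ell\ge1$. Comparing the coefficients of $1/z$ at infinity in the partial-fraction identity

$$\prod_{i=1}^\ell\Bigl(1-\frac1{z-x_i}\Bigr)=1-\sum_{i=1}^\ell\frac{y_i}{z-x_i}$$

shows that $\sum_iy_i=\ell$.

Since $j\ge\ell$, we have $\phi(\mu)-\phi(\mu-e_i)\le\log(1+1/x_i)$. Also, $x\log(1+1/x)\le1-\frac1{2(x+1)}$ for $x\ge0$. The sum in (30) is therefore at most

$$\sum_{i=1}^\ell y_i\Bigl(1-\frac1{2(x_i+1)}\Bigr)\le\ell-\frac1{2(\mu_\ell+1)}.$$

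The inequality in (22) follows because $\mu_\ell\le\kappa_\ell$. ∎

## Appendix F: Proof of Lemma 6

Only the first $h$ slots are occupied, so we may take $T=h$. We use Lemma 2 with $\lambda=\kappa$. All estimates are uniform in $\kappa$ and in $t\in[\delta,1-\delta]$. Write $\zeta=\epsilon\log(1/\epsilon)$. By hypothesis, $o(\epsilon)\log(\kappa_1+1)=o(\zeta)$.

*The entropy.* The environment determines $\mathbf k$, so the output is block diagonal in $\mathbf k$. After averaging over the slots,

$$\mathcal G_h\mathcal L_t(\psi_\kappa)=\bigoplus_{\mathbf k,\mu}\Pr[\mathbf k,\mu]\;\sigma_{\mathbf k\mu}\otimes\frac I{d^h_\mu}$$

where $\sigma_{\mathbf k\mu}$ is supported on the weight-$\mathbf k$ subspace of $V^h_\mu$. The entropy of this state is $H(\mathbf k)+\Xi(t)$, with

$$\Xi(t)\triangleq H(\mu|\mathbf k)+\mathsf E[H(\sigma_{\mathbf k\mu})]+\mathsf E[\log d^h_\mu]. \tag{31}$$

Both $H(\mathbf k)$ and $H(\mathcal L_t(\psi_\kappa))$ are unchanged under $t\mapsto1-t$, the latter because $\psi_\kappa$ is pure. The left side of (24) therefore equals $\Delta[\Xi]$.

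*The law of $\mu-\mathbf k$.* For $i<h$, we have $\kappa_i\ge1/\epsilon$. By Hoeffding's inequality, the event

$$\mathcal T\triangleq\bigl\{|k_i-t\kappa_i|\le\kappa_i^{2/3}\text{ for all }i<h\bigr\}$$

has probability $1-o(\epsilon)$. On $\mathcal T$, the ratios $k_{j+1}/k_j$ and $l_{j+1}/l_j$ are $\mathcal O(\epsilon)$. Thus $\mathbf k$ and $\mathbf l$ are partitions. So is $\mathbf k+\alpha_j$ unless $k_{j+1}=0$, and similarly for $\mathbf l+\alpha_j$. Put

$$\beta_j=\frac{k_{j+1}}{t\kappa_j},\qquad\beta_j'=\frac{l_{j+1}}{(1-t)\kappa_j}.$$

These quantities are $\mathcal O(\epsilon)$ and satisfy $\sum_j\bigl(t\beta_j+(1-t)\beta'_j\bigr)=\epsilon$.

Nonadjacent rows contribute $\mathcal O(\epsilon^2)$ to $u$. Hence, on $\mathcal T$ and up to errors $o(\epsilon)$, the values $u(\mathbf k)$, $u(\mathbf l)$, and $u(\kappa)$ are $1-\sum_j\beta_j$, $1-\sum_j\beta'_j$, and $1-\epsilon$. Equations (17) and (18) now give

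$$\begin{aligned}
\Pr[\mu=\mathbf k,\ \nu=\mathbf l\mid\mathbf k]&=1-\sum_j\bigl((1-t)\beta_j+t\beta'_j\bigr)+o(\epsilon),\\
\Pr[\mu=\mathbf k+\alpha_j,\ \nu=\mathbf l\mid\mathbf k]&=(1-t)\beta_j+o(\epsilon),\\
\Pr[\mu=\mathbf k,\ \nu=\mathbf l+\alpha_j\mid\mathbf k]&=t\beta'_j+o(\epsilon).
\end{aligned}$$

The last two lines hold trivially when $k_{j+1}=0$ or $l_{j+1}=0$, respectively. These disjoint events have total probability $1-o(\epsilon)$. Therefore the event

$$\mathcal R\triangleq\mathcal T\cap\bigl\{\mu-\mathbf k\in\{0,\alpha_1,\dots,\alpha_{h-1}\}\bigr\}$$

has probability $1-o(\epsilon)$. Moreover, on $\mathcal T$,

$$\pi(\mathbf k)\triangleq\Pr[\mu\ne\mathbf k\mid\mathbf k]=(1-t)\sum_j\beta_j+o(\epsilon).$$

Since $\sum_j\mathsf E[\beta_j]=\epsilon$, we have $\mathsf E[\pi(\mathbf k)]=(1-t)\epsilon+o(\epsilon)$.

*The first term of (31).* Jensen's inequality bounds $\mathsf E[H_b(\pi(\mathbf k))]$ from above by $(1-t)\zeta+o(\zeta)$. The same expression is a lower bound, because $H_b(\pi)\ge\pi\log(1/\pi)$ and $\pi=\mathcal O(\epsilon)$ on $\mathcal T$. Conditioning further on $\mathbb 1_{\mathcal R}$ gives

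$$0\le H(\mu|\mathbf k)-\mathsf E[H_b(\pi(\mathbf k))]\le H_b(\Pr[\mathcal R^c])+\Pr[\mu\ne\mathbf k]\log h+\Pr[\mathcal R^c]\,h\log(\kappa_1+1).$$

The right side is $o(\zeta)$. Thus $H(\mu|\mathbf k)=(1-t)\zeta+o(\zeta)$.

*The other terms of (31).* The weights $\mu$ and $\mu-\alpha_j$ have multiplicity at most one in $V^h_\mu$, so $H(\sigma_{\mathbf k\mu})=0$ on $\mathcal R$. On this event, (10) also gives $\log d^h_\mu=\log b_h(\mathbf k)+\mathcal O(\epsilon)$. Indeed, $u(\mu)=1-\mathcal O(\epsilon)$, and $b_h$ depends only on the first $h-1$ parts, each of which is at least a constant times $1/\epsilon$.

On $\mathcal R^c$, each of $H(\sigma_{\mathbf k\mu})$, $\log d^h_\mu$, and $\log b_h(\mathbf k)$ is at most $h^2\log(\kappa_1+1)$. This event therefore contributes $o(\zeta)$. Altogether,

$$\Xi(t)=\mathsf E[\log b_h(\mathbf k)]+(1-t)\zeta+o(\zeta).$$

It follows that

$$\Delta[\Xi]=\sum_{i=1}^{h-1}q_{h-i}(\kappa_i)-(2\mathsf E[\eta]-1)\zeta+o(\zeta).$$

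By (13), the sum is at most $\binom h2r$. This proves (24). ∎

## References

[1] A. S. Holevo and R. F. Werner, "Evaluating capacities of bosonic Gaussian channels," *Phys. Rev. A*, vol. 63, 032312, 2001.

[2] M. M. Wolf, D. Pérez-García, and G. Giedke, "Quantum capacities of bosonic channels," *Phys. Rev. Lett.*, vol. 98, 130501, 2007.

[3] M. M. Wilde and H. Qi, "Energy-constrained private and quantum capacities of quantum channels," *IEEE Trans. Inf. Theory*, vol. 64, no. 12, pp. 7802–7827, 2018.

[4] E. Culf and V. V. Albert, "Quantum Telatar formula: Fading quantum capacity of Haar-random multimode attenuators," arXiv:2611.14822, 2026.

[5] S. D. Bartlett, T. Rudolph, and R. W. Spekkens, "Reference frames, superselection rules, and quantum information," *Rev. Mod. Phys.*, vol. 79, pp. 555–609, 2007.

[6] J. L. Ball and K. Banaszek, "Decoherence-free subspaces and subsystems for a collectively depolarizing bosonic channel," arXiv:quant-ph/0506020, 2005.

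[7] L. Lami and M. M. Wilde, "Exact solution for the quantum and private capacities of bosonic dephasing channels," *Nature Photonics*, vol. 17, pp. 525–530, 2023.

[8] M. Fanizza, M. Rosati, M. Skotiniotis, J. Calsamiglia, and V. Giovannetti, "Squeezing-enhanced communication without a phase reference," *Quantum*, vol. 5, 608, 2021.

[9] Q. Zhuang, "Quantum-enabled communication without a phase reference," *Phys. Rev. Lett.*, vol. 126, 060502, 2021.

[10] P. Leviant, Q. Xu, L. Jiang, and S. Rosenblum, "Quantum capacity and codes for the bosonic loss-dephasing channel," *Quantum*, vol. 6, 821, 2022.

[11] F. A. Mele, F. Salek, V. Giovannetti, and L. Lami, "Quantum communication on the bosonic loss-dephasing channel," arXiv:2401.15634, 2024.

[12] G. Catalano, M. Fanizza, F. A. Mele, G. De Palma, and V. Giovannetti, "Convex combinations of bosonic pure-loss channels," arXiv:2604.26874, 2026.

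[13] S. Pirandola and G. Spedalieri, "Finite-energy two-way assisted capacities: Exact formulas for multimode loss and fading," arXiv:2610.18731, 2026.

[14] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inf. Theory*, vol. 45, no. 1, pp. 139–157, 1999.

[15] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, vol. 48, no. 2, pp. 359–383, 2002.

[16] G. Smith and J. A. Smolin, "Additive extensions of a quantum channel," in *Proc. IEEE Inf. Theory Workshop*, 2008.

[17] G. Gour, I. Marvian, and R. W. Spekkens, "Measuring the quality of a quantum reference frame: The relative entropy of frameness," *Phys. Rev. A*, vol. 80, 012307, 2009.

[18] M. Fanizza, F. Kianvash, and V. Giovannetti, "Estimating quantum and private capacities of Gaussian channels via degradable extensions," *Phys. Rev. Lett.*, vol. 127, 210501, 2021.

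[19] I. Devetak, "The private classical capacity and quantum capacity of a quantum channel," *IEEE Trans. Inf. Theory*, vol. 51, no. 1, pp. 44–55, 2005.

[20] R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants*. Springer, 2009.

[21] I. Devetak and P. W. Shor, "The capacity of a quantum channel for simultaneous transmission of classical and quantum information," *Commun. Math. Phys.*, vol. 256, pp. 287–303, 2005.

[22] G. Smith, "Private classical capacity with a symmetric side channel and its application to quantum cryptography," *Phys. Rev. A*, vol. 78, 022306, 2008.

[23] M. M. Wilde, *Quantum Information Theory*, 2nd ed. Cambridge University Press, 2017.

[24] A. Winter, "Tight uniform continuity bounds for quantum entropies: Conditional entropy, relative entropy distance and energy constraints," *Commun. Math. Phys.*, vol. 347, pp. 291–313, 2016.
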